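# Maximal acceleration and the minimal mass of stationary black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a maximal acceleration $A_{\max}$ bounds from below the mass of every asymptotically flat black hole that is static, or stationary and circular, and whose exterior satisfies the strong energy condition. Rotation, charge, surrounding matter and several horizons are allowed. If the limit is imposed on the redshifted acceleration of the observers with zero angular momentum, then $M\ge c^4/(16\,GA_{\max})$. If it is imposed on their proper acceleration, the black hole has zero temperature and $M\ge c^4/(3\sqrt3\,GA_{\max})$. Both constants are optimal, and we determine the optimal bound for every value of the horizon area. The known Schwarzschild bound $c^4/(4GA_{\max})$ is a special case.

## 1. Introduction

Whether Hawking evaporation [1] leaves a remnant is one of the basic questions behind the information paradox. Gallego Torromé [2], extending an observation of Brandt [3], argued that it does in theories with a maximal proper acceleration $A_{\max}$, such as Caianiello's [4]. He requires the surface gravity, which is the redshifted acceleration at the horizon, to satisfy $\kappa\le A_{\max}$. For a Schwarzschild black hole this gives

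$$M\ge \frac{c^4}{4GA_{\max}}. \tag{1.1}$$

The argument depends on the Schwarzschild relation between $\kappa$ and $M$. Extremal Kerr and Reissner–Nordström black holes have $\kappa=0$ and arbitrarily small mass, so a bound on $\kappa$ alone gives no minimal mass in general.

In this paper we show that a minimal mass exists in great generality once the same limit is imposed throughout the exterior. For Schwarzschild this requirement is equivalent to that of [2]. Our main result, in units $G=c=1$, is the inequality

$$2M\ \ge\ (1-z^2)\Big(r_H+\int_0^z \langle a^{-1}\rangle_s\,ds\Big),\qquad 0\le z<1, \tag{1.2}$$

together with a refinement that includes charge. Here $4\pi r_H^2$ is the total horizon area, $a$ is the proper acceleration of the observers with zero angular momentum, and $\langle\cdot\rangle_s$ is the average over the surface where their redshift factor equals $s$. The minimal masses stated in the abstract follow from (1.2), and explicit spacetimes show that they cannot be raised.

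The case $z=0$ is the Penrose inequality. Under the dominant energy condition it is a theorem for time-symmetric data [5], also with charge [6], and recent preprints treat general initial data [7]. Under the strong energy condition, Harvie [8] proved it for each horizon of a static spacetime. Yang, Li and Cai [9] conjectured it for static and circular black holes under the null energy condition. Variants involving $\kappa$ are known in spherical symmetry [9, 10]. At bounded $\kappa$, the lower bounds that these results draw from the horizon tend to zero with its area, so they do not prevent complete evaporation. The integral in (1.2) is the new term, and it survives in that limit.

The proof rests on an isoperimetric inequality. For static spacetimes with non-degenerate horizons, that inequality is due to Borghini and Fogagnolo [11]. They also suggested approaching it by the Alexandrov–Bakelman–Pucci method of Cabré and Brendle [12, 13]. We carry out this suggestion in a form that covers rotating black holes and degenerate horizons, both of which are needed here. We then pass from the isoperimetric inequality to the mass by adapting the classical level-set estimate of electrostatic capacity [14].

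A further consequence concerns the duality between minimal mass and maximal acceleration proposed in [2]. The duality persists, but its constant is in general smaller than the conjectured maximum force $c^4/4G$.

## 2. Maximal acceleration outside a stationary black hole

We set $G=c=1$ and write $A=A_{\max}$. In the theories considered in [2], the bounded acceleration is computed with a Lorentzian limit metric, and $g$ will stand for that metric. No field equations are assumed.

Let the exterior be $\mathbb R\times X$, where $X$ is a connected three-manifold, with

$$g=-N^2dt^2+h_{ij}\,(dx^i-\omega\xi^i dt)(dx^j-\omega\xi^j dt). \tag{2.1}$$

The Riemannian metric $h$, the lapse $N>0$ and the function $\omega$ are smooth and independent of $t$. There are two cases.

- In the static case $\xi=0$, and no spatial symmetry is required.
- In the rotating case $\xi$ generates a circle action preserving $h$, $N$ and $\omega$. This includes the circular, or $t$–$\phi$ symmetric, black holes.

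*Invariant* will mean preserved by the flow of $\xi$. The symbols $\nabla$, $\Delta$, $dv$ and all areas refer to $h$, and $\nu$ denotes an outward unit normal. We put

$$d\mu=N\,dv,\qquad \Box u=N^{-1}\operatorname{div}(N\nabla u).$$

By a *black hole exterior* we mean a spacetime (2.1) with the following three properties.

**(H1) Ends.** $X$ is the union of a compact set, one asymptotically flat end, and a finite non-zero number of horizon ends. The flat end has coordinates $y\in\mathbb R^3\setminus\text{ball}$ in which $h_{ij}\to\delta_{ij}$ and $N\to1$. The Komar mass
$$M=\lim_{r\to\infty}\frac1{4\pi}\oint_{|y|=r}\partial_\nu N$$
exists and is finite.

**(H2) Regular horizons.** Each horizon end is a product $[0,\infty)\times S$, with $S$ a closed connected surface, and has finite $\mu$-measure. Its first coordinate $\tau$ is invariant and satisfies $N|\nabla\tau|=1$. Moreover, $\Box\tau$ is bounded and $N\to0$ as $\tau\to\infty$.

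**(H3) Strong energy condition.** $\operatorname{Ric}_g(k,k)\ge0$ for every causal vector $k$.

Under the usual decay conditions, $M$ is the ADM mass [15]. Condition (H2) expresses that $t-\tau$ is an advanced null coordinate that is regular at the horizon. It holds for the Kerr–Newman black holes, including the extremal ones. Nothing is assumed about the interior.

The area of $\{\tau=T\}$ is the flux of $N\nabla\tau$ through it. By (H2) and the divergence theorem, it converges as $T\to\infty$. The limit is the area of that horizon, and we write $4\pi r_H^2$ for the sum of these areas. We extend $\tau$ to a smooth, invariant, non-negative function on $X$ that is bounded outside the horizon ends.

We say that the exterior *carries charge $Q$* if there is a smooth divergence-free vector field $E$ on $X$, with flux $4\pi Q$ through large spheres, such that $\operatorname{Ric}_g(n,n)\ge|E|^2$. Here $n=N^{-1}(\partial_t+\omega\xi)$. In Einstein–Maxwell theory the electric field has this property, provided the remaining matter is uncharged and obeys the strong energy condition. The choice $E=0$, $Q=0$ is always allowed.

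The observers with velocity $n$ are those with zero angular momentum. Their proper acceleration is

$$a=|\nabla N|/N .$$

The redshifted acceleration $Na$ tends to the surface gravity $\kappa$ at a horizon [16], and $\hbar Na/(2\pi k_B)$ is the corresponding Unruh temperature [17] referred to infinity. The acceleration limit can be imposed in two ways.

**Redshifted bound.** *$Na\le A$ throughout the exterior.*

**Proper bound.** *$a\le A$ throughout the exterior.*

The first is the condition of [2], applied at every point. For Schwarzschild, $Na=M/r^2$ is largest at the horizon, so it reduces to $\kappa\le A$. The second says that all these observers respect the maximal acceleration literally. Like the condition in [2], both are physical postulates, and we shall derive their consequences.

We need two consequences of (H3). With shift $\beta=-\omega\xi$, the extrinsic curvature of the slices is

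$$K=\frac{\mathcal L_\beta h}{2N}=-\frac{d\omega\otimes\xi^\flat+\xi^\flat\otimes d\omega}{2N}.$$

It is trace-free, and $\mathcal L_\beta K=N^{-1}|\xi|^2d\omega\otimes d\omega$. For a time-independent maximal slicing, the $3+1$ identities [18] read

$$\operatorname{Ric}_g(n,n)=\frac{\Delta N}{N}-|K|^2,\qquad
\operatorname{Ric}_g|_{TX}=\operatorname{Ric}_h-\frac{\nabla^2N}{N}-2K^2+\frac{\mathcal L_\beta K}{N}.$$

The first identity gives

$$\Delta N\ge N|E|^2\ge0 . \tag{2.2}$$

In particular $0<N<1$, by the maximum principle.

Next, define $P=\operatorname{Ric}_h-N^{-1}\nabla^2N+N^{-1}(\Delta N)h$. For a unit vector $e\perp\xi$, adding the two identities gives

$$P(e,e)=\operatorname{Ric}_g(n,n)+\operatorname{Ric}_g(e,e)+\frac{|\xi|^2}{2N^2}\big(|\nabla\omega|^2-d\omega(e)^2\big).$$

The sum of the first two terms on the right is the mean of $\operatorname{Ric}_g(k,k)$ over the two null vectors $k=n\pm e$. The last term is non-negative. Hence

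$$P(e,e)\ge0\qquad\text{for all } e\perp\xi . \tag{2.3}$$

Thus frame dragging contributes with a favourable sign to both (2.2) and (2.3).

## 3. The focusing of light implies an isoperimetric inequality

Call $\Omega\subset X$ a *region* if it is open, non-empty and invariant, has smooth compact boundary, and misses the far part of the flat end. A region contains the far part of some horizon ends, possibly none, and misses the far part of the others. Let $\mathcal A(\Omega)$ be the total area of the horizons it contains.

**Proposition.** *Every region of a black hole exterior satisfies*

$$|\partial\Omega|^{3/2}\ \ge\ \mathcal A(\Omega)^{3/2}+6\sqrt\pi\,\mu(\Omega). \tag{3.1}$$

We work with the optical metric $\tilde h=N^{-2}h$, which is complete by (H1) and (H2). Its distance is denoted by $d$, and its other objects carry a tilde. With $\psi=\log N$, the formulas for a conformal change give

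$$\widetilde{\operatorname{Ric}}-2\tilde\nabla^2\psi+2\,d\psi\otimes d\psi=P,\qquad
N^2\Box u=\tilde\Delta u+2\,d\psi(\tilde\nabla u),\qquad d\mu=N^4d\tilde v . \tag{3.2}$$

We write $x_+=\max(x,0)$.

**Lemma 1.** *Let $\Omega$ be a connected region and $0\le b<1$. Let $u$ be smooth and invariant on $\overline\Omega$, with $N\partial_\nu u=1$ on $\partial\Omega$ and $u+b\tau$ bounded. Then*

$$\frac{4\pi}3(1-b^3)\le\int_\Omega\Big(\frac{\Box u}3\Big)_+^3d\mu .$$

*Proof.* Fix $o\in\Omega$ and $b<b_1<b_2<1$. For large $L$, let $Y_L$ be the shell $b_1L\le|y|\le b_2L$ in the flat end. By (H1), $d(o,y)/|y|\to1$ as $|y|\to\infty$. Below, $C$ denotes constants independent of $L$ and of $y\in Y_L$.

*Step 1: covering the shell.* For $y\in Y_L$, consider on $\overline\Omega$ the function
$$\phi_y(x)=Lu(x)+\tfrac12d(x,y)^2 .$$
A path from a horizon end to $y$ must cross the compact boundary of that end, and $\tau$ has unit optical gradient on the end. Together with the triangle inequality, this gives $d(x,y)\ge d(o,y)+\tau(x)-C$ on $\overline\Omega$. Therefore
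$$\phi_y(x)-\phi_y(o)\ge\big(d(o,y)-bL\big)\tau(x)-CL\ge L\Big(\frac{b_1-b}2\,\tau(x)-C\Big).$$
So $\phi_y$ attains its minimum, and all minimizers lie in a compact set $D\subset\overline\Omega$ independent of $L$ and $y$.

For large $L$ we have $0<d(x,y)<L$ on $D$. A minimizer $x$ cannot lie on $\partial\Omega$. Indeed, along the inward optical unit normal, $Lu$ decreases at rate $L$, while $d^2/2$ increases at rate at most $d<L$.

Let $\gamma:[0,L]\to X$ be a minimizing optical geodesic from a minimizer $x$ to $y$. Among paths from $\Omega$ to $y$, it minimizes
$$u(\gamma(0))+\frac12\int_0^L|\gamma'|_{\tilde h}^2\,d\sigma .$$
The first variation gives $\gamma'(0)=\tilde\nabla u(x)$. Thus $y=\Phi_L(x)$, where
$$\Phi_\sigma(x)=\widetilde{\exp}_x\big(\sigma\tilde\nabla u(x)\big).$$
The set $\Gamma_L\subset D$ of all minimizers, as $y$ ranges over $Y_L$, is compact, and $\Phi_L(\Gamma_L)=Y_L$.

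The second variation is non-negative. As in [13], it follows that $D\Phi_\sigma(x)$ is invertible for $0\le\sigma<L$. Otherwise a non-zero Jacobi field $Z$ with $Z'(0)=\tilde\nabla^2u\cdot Z(0)$ would vanish at some $\sigma<L$. Its extension by zero would be a null vector of the non-negative index form, and hence a smooth Jacobi field. This is impossible.

Finally, $\xi$ is a Killing field of $\tilde h$, so $\tilde h(\gamma',\xi)$ is constant and equals $\xi(u)=0$. Hence (2.3) applies to $\gamma'$.

*Step 2: the Jacobian.* Let $J(\sigma)$ be the matrix of $D\Phi_\sigma(x)$ in a parallel orthonormal frame whose first vector is tangent to $\gamma$. The matrix $B=J'J^{-1}$ is symmetric, $B(0)=\tilde\nabla^2u(x)$, and $B'=-B^2-\mathcal R$. The curvature matrix $\mathcal R$ has $\mathcal R_{11}=0$ and trace $\widetilde{\operatorname{Ric}}(\gamma',\gamma')$.

Put $q=B_{11}$ and $\theta=B_{22}+B_{33}+2\psi'$, where $\psi$ is evaluated along $\gamma$. Then $q'\le-q^2$, and by (3.2) and (2.3),

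$$\theta'\le-\tfrac12(\theta-2\psi')^2-\widetilde{\operatorname{Ric}}(\gamma',\gamma')+2\psi''
=-\tfrac12\theta^2+2\psi'\theta-P(\gamma',\gamma')\le-\tfrac12\theta^2+2\psi'\theta .$$

This is Raychaudhuri's inequality in the optical form used in [11, 19].

Define
$$j=\exp\int_0^\sigma q,\qquad w=\exp\frac12\int_0^\sigma\theta,\qquad \lambda=\int_0^\sigma N(\gamma)^2 .$$
The two differential inequalities say that $j$ is concave in $\sigma$ and that $w$ is concave in $\lambda$. With $N_0=N(x)$, we obtain for $\sigma<L$
$$0<j\le1+\sigma q(0),\qquad 0<w\le1+\frac{\lambda\,\theta(0)}{2N_0^2}.$$
Since $(\log\det J)'=q+\theta-2\psi'$, we also have $N(\gamma)^2\det J=N_0^2\,j\,w^2$.

Let $\sigma\to L$ and write $\lambda_L=\lambda(L)$. Because $N<1$, we have $L/\lambda_L\ge1$, and we may multiply the bound on $w$ by this factor. This gives

$$N(y)^2|\det D\Phi_L(x)|\le N_0^4\Big(\frac{1+Lq(0)}{N_0^2}\Big)\Big(\frac L{\lambda_L}+\frac{L\theta(0)}{2N_0^2}\Big)^2,$$

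where both brackets are non-negative.

The geodesic has speed less than $1$ and ends at $|y|\ge b_1L$. For large $L$, it therefore stays in $\{N\ge1/2\}$ during a final parameter interval of length $b_1L/2$. Hence $L/\lambda_L\le8/b_1$. Moreover $N_0^{-2}\le C$ on $D$, and $q(0)+\theta(0)=N_0^2\,\Box u(x)$ by (3.2). The arithmetic–geometric mean inequality now yields

$$N(y)^2|\det D\Phi_L(x)|\le N_0^4\Big(\frac{L\,(\Box u)_+(x)+C}{3}\Big)^3 .$$

*Step 3: volume.* By the area formula and $d\mu=N^4d\tilde v$,
$$\int_{Y_L}N^2d\tilde v\le\int_D\Big(\frac{L(\Box u)_++C}3\Big)^3d\mu .$$
By (H1), the left side is asymptotic to $\frac{4\pi}3(b_2^3-b_1^3)L^3$. Divide by $L^3$, let $L\to\infty$, and enlarge $D$ to $\Omega$. Then let $b_1\to b$ and $b_2\to1$. ∎

**Lemma 2.** *Let $\Omega$ be a connected region. Let $F$ be smooth, invariant and compactly supported in $\overline\Omega$, and let $\varphi$ be smooth and invariant on $\partial\Omega$. If $\int_\Omega F\,d\mu=\oint_{\partial\Omega}\varphi$, there is a bounded, smooth, invariant $v$ with $\Box v=F$ and $N\partial_\nu v=\varphi$.*

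*Proof.* If $\Omega$ contains no horizon, this is the ordinary Neumann problem. Otherwise put $\Omega^T=\overline\Omega\cap\{\tau\le T\}$. Choose $T_0$ so large that $\{\tau\ge T_0\}$ lies in the horizon ends and misses $\partial\Omega$ and $\operatorname{supp}F$.

For $T>T_0$, solve the problem on the compact connected domain $\Omega^T$, with zero Neumann data on $\{\tau=T\}$. Normalize the solution $v_T$ to have mean zero on $\Omega^{T_0}$. It is then unique, and hence invariant. The Poincaré and trace inequalities on $\Omega^{T_0}$ give
$$\int_{\Omega^T}|\nabla v_T|^2d\mu=\oint_{\partial\Omega}\varphi\,v_T-\int_\Omega Fv_T\,d\mu\le C\Big(\int_{\Omega^{T_0}}|\nabla v_T|^2d\mu\Big)^{1/2},$$
with $C$ independent of $T$.

The energies are therefore bounded. The Poincaré inequality and elliptic estimates then bound $v_T$ and its derivatives on each compact set. On $\{T_0\le\tau\le T\}$, the maximum principle and Hopf's lemma give $|v_T|\le\max_{\tau=T_0}|v_T|$. So the $v_T$ are uniformly bounded as $T\to\infty$, and a subsequence converges to the required solution. ∎

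*Proof of the Proposition.* Suppose first that $\Omega$ is connected. Write $\mathcal A=\mathcal A(\Omega)$ and fix $0\le b<1$. Take smooth invariant cut-off functions $0\le\chi_k\le1$, compactly supported in $\overline\Omega$ and increasing to $1$. Apply Lemma 2 with
$$F=\chi_k(\alpha_k+b\,\Box\tau),\qquad\varphi=1+bN\partial_\nu\tau,$$
where the constant $\alpha_k$ is fixed by the compatibility condition. The divergence theorem gives
$$\int_\Omega\Box\tau\,d\mu=\oint_{\partial\Omega}N\partial_\nu\tau+\mathcal A,$$
so that $\alpha_k\to\alpha:=(|\partial\Omega|-b\mathcal A)/\mu(\Omega)$.

If $v_k$ is the solution, then $u_k=v_k-b\tau$ satisfies the hypotheses of Lemma 1. The functions $\Box u_k=\chi_k\alpha_k-b(1-\chi_k)\Box\tau$ are uniformly bounded and converge pointwise to $\alpha$. Since $\mu(\Omega)<\infty$, dominated convergence gives

$$36\pi(1-b^3)\,\mu(\Omega)^2\le\big(|\partial\Omega|-b\mathcal A\big)_+^3 . \tag{3.3}$$

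If $|\partial\Omega|\le\mathcal A$, the right side is $O((1-b)^3)$, which contradicts (3.3) as $b\to1$. We may therefore choose $b=(\mathcal A/|\partial\Omega|)^{1/2}$. Then (3.3) becomes $6\sqrt\pi\,\mu(\Omega)\le(1-b^3)|\partial\Omega|^{3/2}$, which is (3.1).

A general region has finitely many components $\Omega_i$, and $|\partial\Omega_i|\ge\mathcal A(\Omega_i)$ for each of them. The function $(\sum x_i)^{3/2}-\sum x_i^{3/2}$ is non-decreasing in every $x_i\ge0$. Hence
$$|\partial\Omega|^{3/2}-\mathcal A(\Omega)^{3/2}\ge\sum_i\big(|\partial\Omega_i|^{3/2}-\mathcal A(\Omega_i)^{3/2}\big)\ge6\sqrt\pi\,\mu(\Omega).\qquad∎$$

## 4. Maximal acceleration implies a minimal mass for stationary black holes

We apply (3.1) to the surfaces of constant redshift. The map $N:X\to(0,1)$ is proper, so by Sard's theorem its regular values form an open set of full measure. For a regular value $s$, put $\Sigma_s=\{N=s\}$ and

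$$\langle a^{-1}\rangle_s=\frac1{|\Sigma_s|}\oint_{\Sigma_s}\frac1a,\qquad m(s)=\frac1{4\pi}\oint_{\Sigma_s}|\nabla N| .$$

For every $s\in(0,1)$, define the increasing function $\rho(s)$ by

$$\frac{4\pi}3\big(\rho(s)^3-r_H^3\big)=\mu(\{N<s\}).$$

At regular values, $\{N<s\}$ is a region containing all the horizons. The Proposition and the coarea formula give

$$|\Sigma_s|\ge4\pi\rho^2,\qquad 4\pi\rho^2\rho'=s\oint_{\Sigma_s}\frac1{|\nabla N|}=|\Sigma_s|\,\langle a^{-1}\rangle_s . \tag{4.1}$$

We now bound $\rho$ from below by the acceleration and from above by the mass. Critical values cause no difficulty, because the increment of a non-decreasing function is at least the integral of its derivative.

First, (4.1) gives $\rho'\ge\langle a^{-1}\rangle_s$. Therefore

$$\rho(z)\ge r_H+\int_0^z\langle a^{-1}\rangle_s\,ds . \tag{4.2}$$

Second, by (2.2) and the divergence theorem, $m$ is non-decreasing and $0<m\le M$. The flux of $E$ through $\Sigma_s$ is $4\pi Q$. So the coarea formula and the Cauchy–Schwarz inequality give

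$$m'(s)=\frac1{4\pi}\oint_{\Sigma_s}\frac{\Delta N}{|\nabla N|}\ge\frac s{4\pi}\oint_{\Sigma_s}\frac{|E|^2}{|\nabla N|}\ge\frac{s\,Q^2}{m(s)} .$$

Integrating $(m^2)'\ge2sQ^2$ from $s$ to $1$, we find

$$m(s)^2\le M^2-(1-s^2)Q^2 . \tag{4.3}$$

Letting $s\to0$ shows that $M\ge|Q|$.

Third, (4.1) and the Cauchy–Schwarz inequality give

$$16\pi^2\rho^4\le|\Sigma_s|^2\le\oint_{\Sigma_s}|\nabla N|\,\oint_{\Sigma_s}\frac1{|\nabla N|}=16\pi^2\,\frac{m\,\rho^2\rho'}s .$$

Thus $(-1/\rho)'\ge s/m$, and by (4.3),

$$\frac1{\rho(z)}\ge\int_z^1\frac{s\,ds}{\sqrt{M^2-(1-s^2)Q^2}}=\frac{1-z^2}{M+\sqrt{M^2-(1-z^2)Q^2}} . \tag{4.4}$$

Comparing (4.2) with (4.4) proves the following result for $z>0$. The case $z=0$ follows by continuity.

**Theorem 1.** *A black hole exterior carrying charge $Q$ has $M\ge|Q|$ and satisfies, for every $0\le z<1$,*

$$M+\sqrt{M^2-(1-z^2)Q^2}\ \ge\ (1-z^2)\Big(r_H+\int_0^z\langle a^{-1}\rangle_s\,ds\Big). \tag{4.5}$$

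*In particular, (1.2) holds.*

So far no limit on the acceleration has been used. Imposing one gives the minimal mass.

**Theorem 2.** *Consider a black hole exterior.*

*(i) If the redshifted bound holds, then*

$$M\ \ge\ \frac{r_H}2+\frac{(1-2Ar_H)_+^2}{16A}\ \ge\ \frac1{16A}. \tag{4.6}$$

*(ii) If the proper bound holds, then every horizon has $\kappa=0$, and*

$$M\ \ge\ \frac12\max_{0\le z\le1}\,(1-z^2)\Big(r_H+\frac zA\Big)\ \ge\ \frac1{3\sqrt3\,A}+\frac{r_H}3 . \tag{4.7}$$

*For every $A>0$ and $r_H>0$, the middle expression in each case is the infimum of $M$ over the exteriors with that horizon radius which obey the bound.*

*Proof.* (i) Here $\langle a^{-1}\rangle_s\ge s/A$, so (1.2) gives
$$2M\ge(1-z^2)\Big(r_H+\frac{z^2}{2A}\Big).$$
If $2Ar_H\ge1$, take $z=0$, which gives $M\ge r_H/2\ge1/(4A)$. Otherwise take $z^2=(1-2Ar_H)/2$. This gives $M\ge(1+2Ar_H)^2/(16A)$, which is (4.6).

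(ii) Since $Na\le AN\to0$ at each horizon, $\kappa=0$. Inserting $\langle a^{-1}\rangle_s\ge1/A$ in (1.2) gives the first inequality, and the choice $z=1/\sqrt3$ gives the second.

Optimality is proved in Section 5. ∎

For Schwarzschild, $r_H=2M$, and (4.6) forces $4AM\ge1$. This is (1.1). More generally, (4.6) shows that a black hole with $r_H<1/(2A)$ must carry a definite amount of mass beyond its irreducible mass $r_H/2$. That amount tends to $1/(16A)$ as the horizon shrinks.

A positive minimal mass does not require any acceleration limit near the horizon. Suppose that $a\le A$ holds only in a layer $z_1<N<z_2$, where $0\le z_1<z_2<1$. Then (1.2) still gives

$$M\ge\frac{(1-z_2^2)(z_2-z_1)}{2A}.$$

## 5. Examples

Consider the metrics

$$g=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad r>r_H>0,$$

where $f$ is smooth up to $r_H$, vanishes there, and is positive and increasing beyond. Condition (H2) holds with $d\tau=-dr/f$, since $\Box\tau=-2/r$ and $d\mu=r^2dr\,d\Omega$. The accelerations are $a=(\sqrt f)'$ and $Na=f'/2$.

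With $W=rf$, the Ricci tensor is diagonal in the static orthonormal frame, and

$$\operatorname{Ric}_g(n,n)=-\operatorname{Ric}_g(e_r,e_r)=\frac{W''}{2r},\qquad \operatorname{Ric}_g(e_\vartheta,e_\vartheta)=\operatorname{Ric}_g(e_\phi,e_\phi)=\frac{1-W'}{r^2}.$$

If $W$ is convex and $W'\to1$, both expressions are non-negative. Then (H3) holds, and so does the weak energy condition.

**Reissner–Nordström.** Here $f=1-2M/r+Q^2/r^2$ with $|Q|\le M$. Since $ds/a=dr$, the last bracket in (4.5) equals the radius $r$ at which $N=z$. Both sides of (4.5) then equal $2M-Q^2/r$. So Theorem 1 is an equality for every $z$ and every member of this family.

In the extremal case, $Na=M(r-M)/r^3$ has maximum $4/(27M)$. The redshifted bound therefore admits $M=4/(27A)<1/(4A)$. The constant in (1.1) thus fails already in Einstein–Maxwell theory.

**Optimality of (4.6).** For $2Ar_H\ge1$, Schwarzschild gives equality. For $2Ar_H<1$, put $r_*=(1+2Ar_H)/(4A)$ and $M=Ar_*^2$, and take

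$$f=\begin{cases}2A(r-r_H),&r_H<r\le r_*,\\ 1-2M/r,&r\ge r_*.\end{cases}$$

At $r_*$, both branches have value $(1-2Ar_H)/2$ and derivative $2A$. Hence $W$ is $C^1$ and convex. The redshifted acceleration equals $A$ up to $r_*$ and decreases beyond it. The mass equals the middle expression in (4.6).

**Optimality of (4.7).** Let $z_*\in(0,1)$ attain the maximum in (4.7), and put $r_*=r_H+z_*/A$. The condition for a maximum is $1-z_*^2=2Az_*r_*$. With $M=(1-z_*^2)r_*/2$, take

$$f=\begin{cases}A^2(r-r_H)^2,&r_H<r\le r_*,\\ 1-2M/r,&r\ge r_*.\end{cases}$$

At $r_*$, both branches have value $z_*^2$ and derivative $2Az_*$. Again $W$ is $C^1$ and convex. The proper acceleration equals $A$ up to $r_*$ and decreases beyond it. The mass equals the middle expression in (4.7).

In the last two examples $W''$ jumps at $r_*$, so they must be smoothed. On a short interval around $r_*$, replace $W''$ by a smooth non-negative function that is close to it in $L^1$ and agrees with it near the endpoints. Restore its zeroth and first moments by small corrections to the left of $r_*$, where $W''>0$.

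The resulting $W$ is smooth, convex, unchanged outside the interval, and arbitrarily $C^1$-close to the original. So $M$ and $r_H$ are unchanged, and the accelerations change arbitrarily little. Starting from a value $A'<A$, we obtain smooth exteriors that obey the bound $A$. Letting $A'\to A$ completes the proof of Theorem 2.

Letting also $r_H\to0$ and restoring units, the infimum of the mass over all black hole exteriors is exactly

$$M_{\min}=\frac{c^4}{16\,GA_{\max}}\quad\text{(redshifted bound)},\qquad
M_{\min}=\frac{c^4}{3\sqrt3\,GA_{\max}}\quad\text{(proper bound)}. \tag{5.1}$$

For the Planck acceleration $(c^7/\hbar G)^{1/2}$, these masses are $M_{\rm Pl}/16$ and $M_{\rm Pl}/(3\sqrt3)$. For Caianiello's value $2m_0c^3/\hbar$, associated with a particle of mass $m_0$, they are $M_{\rm Pl}^2/(32m_0)$ and $M_{\rm Pl}^2/(6\sqrt3\,m_0)$.

## 6. Relation with the maximum force

It was observed in [2] that a test particle lighter than $M_{\min}$ experiences a force of at most $M_{\min}A_{\max}$. For the Schwarzschild value (1.1), this product equals the maximum force $c^4/4G$ conjectured by Gibbons [20].

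By (5.1), the product remains independent of $A_{\max}$ when general exteriors are allowed. Its value, however, is $c^4/(16G)$ or $c^4/(3\sqrt3\,G)$, according to the form of the acceleration limit. The agreement with $c^4/4G$ is therefore a feature of the Schwarzschild family. This neither proves nor refutes Gibbons' conjecture.

The duality also has a meaning within general relativity, where there is no maximal acceleration. Taking $A=\sup(Na)$ in Theorem 2 shows that every black hole exterior satisfies

$$M\,\sup(Na)\ \ge\ \frac{c^4}{16G},$$

and the constant is optimal.

## 7. Conclusion

We have determined the least mass that a static or circular black hole can have under the strong energy condition and a maximal acceleration, for each value of the horizon area. If evaporation is described as a succession of such exteriors, the mass cannot fall below (5.1), whatever spin, charge or matter the black hole acquires. If the limit applies to the proper acceleration, the admissible states also have zero Hawking temperature, as one would require of a remnant.

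These results concern equilibrium geometries. They do not describe the back-reaction of the Hawking flux, whose stress tensor can violate (H3), and they do not show that evaporation reaches such a state. Two questions remain open here. One is whether the null energy condition suffices. The other is how far the constants rise when the dominant energy condition is imposed as well.
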